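\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\ii}{\mathrm{i}}

\title{Pfaffian factorizations at Dyson index $\beta=2$\\ from the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Averages of ratios of characteristic polynomials in $\beta=2$ random matrix ensembles are classically written as determinants. Kieburg showed that they are also Pfaffians of two-flavor averages. We give a short, self-contained proof of his theorem. The residues of one explicit rational function add up to zero, and averaging this relation over the eigenvalues leads to the expansion of the Pfaffian along its first row. The proof uses no determinant evaluation, integration theorem, orthogonal polynomials or matrix inversion. It covers arbitrary numbers of bosonic and fermionic flavors and complex weights, and it fixes all constants and signs.
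\end{abstract}

\section{Introduction}\label{sec:intro}

Averages of ratios of characteristic polynomials generate the spectral correlations of random matrices \cite{Mehta}. They model moments of the Riemann zeta function \cite{KS}, and in quantum chromodynamics they are partition functions with fermionic and bosonic flavors \cite{SV}. For many ensembles they reduce to averages with at most two flavors. The usual outcome is a determinant for $\beta=2$ \cite{SF,BDS} and a Pfaffian for $\beta=1,4$ \cite{BS,KG2}.

Motivated by the random matrix model for the Wilson Dirac operator \cite{DSV}, Kieburg \cite{Kie} found a Pfaffian for $\beta=2$ as well. His proof writes the squared Vandermonde determinant as a single one in twice as many variables and then follows Refs.~\cite{KG1,KG2}. The integrand is converted into a Cauchy--Vandermonde determinant \cite{BF}, and a generalization of de Bruijn's theorem \cite{dB,KG1} turns the integral into a large Pfaffian. A Schur complement removes the moment matrix, and the remaining entries are identified from special cases.

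Two earlier works are closely related. Rosengren \cite[Proposition~3]{Ros} had obtained the same Pfaffian for products of an even number of characteristic polynomials. He also remarked that an identity between determinants and Pfaffians, which he traces to Okada \cite{Oka} and Lascoux, gives Pfaffians for balanced ratios. This route needs the determinantal formula first, and then an expansion of the Pfaffian into determinants, Cauchy's determinant and a Pfaffian evaluation of Schur type. Adler, Shiota and van Moerbeke \cite[Theorems~3.1--3.3]{ASvM} derived a bilinear identity for Pfaffian $\tau$-functions from the two-Toda hierarchy. They took residues in it to get a Fay identity, and they obtained a Pfaffian formula that corresponds to products of characteristic polynomials.

We borrow from Ref.~\cite{ASvM} the idea of looking for a bilinear relation, but we read that relation directly off the eigenvalue integral, for bosonic and fermionic flavors at once. The only tools are the residue theorem for rational functions and the row expansion of a Pfaffian. None of the results just mentioned is used.

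Section~\ref{sec:prelim} fixes the notation, and Sec.~\ref{sec:review} states Kieburg's theorem for chiral unitary ensembles. The proof is in Sec.~\ref{sec:proof}. The version for general $\beta=2$ ensembles is read off in Sec.~\ref{sec:more}, and Sec.~\ref{sec:conc} contains some remarks.

\section{Preliminaries}\label{sec:prelim}

Let $\mu$ be a measure on $\mathbb{C}$, possibly with a complex density. With $\Delta_l(z)=\prod_{1\le a<b\le l}(z_a-z_b)$ we write
\begin{equation}\label{av}
 \av{g}_l=\frac{1}{l!}\int\Delta_l^2(z)\prod_{a=1}^l g(z_a)\,d\mu(z_a),
\end{equation}
where $\av{g}_0=1$ and $\av{g}_l=0$ for $l<0$.

We consider $k$ flavors, given by pairwise distinct complex numbers $x_j$ and signs $\epsilon_j$. There are $k_2$ fermions, with $\epsilon_j=+1$, and $k_1$ bosons, with $\epsilon_j=-1$. Capital letters $I,J$ denote ordered lists of distinct flavors, and $K=(1,\dots,k)$. The list $jI$ arises by putting $j$ in front of $I$, and $I\setminus i$ by deleting $i$. If $i$ is the $l$th entry of $I$, we set $\sigma_I(i)=(-1)^{l-1}$. Define
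\begin{equation}\label{defs}
\begin{aligned}
 e_I&=\sum_{i\in I}\epsilon_i, &\qquad B_I&=\prod_{i\text{ before }j\text{ in }I}(x_i-x_j)^{\epsilon_i\epsilon_j},\\
 r_I(u)&=\prod_{i\in I}(u-x_i)^{\epsilon_i}, & f_I(z)&=\prod_{i\in I}(x_i^2-z)^{\epsilon_i}.
\end{aligned}
\end{equation}
All exponents are $\pm1$, so $B_I$ is antisymmetric in the entries of $I$. Moreover,
\begin{align}
 B_I\,r_I(x_j)^{\epsilon_j}&=B_{jI}\qquad(j\notin I),\label{insert}\\
 \Res_{u=x_i}B_I\,r_I(u)^{-\epsilon_i}&=\sigma_I(i)\,B_{I\setminus i}\qquad(i\in I),\label{remove}\\
 f_I(s^2)&=r_I(s)\,r_I(-s).\label{split}
\end{align}
The first and third rules are immediate. For the second, move $i$ to the front of $I$ and apply the first.

Fix an integer $m\ge0$. The quantities to be studied are
\begin{equation}\label{T}
 T_I=B_I\,\av{f_I}_{m-\lceil e_I/2\rceil}.
\end{equation}
They are antisymmetric in the entries of $I$, and $T_\emptyset=\av{1}_m$.

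For convergence we assume that $\mu$ has no mass at the zeros of $Q(z)=\prod_{\epsilon_j=-1}(x_j^2-z)$ and that
\begin{equation}\label{conv}
 \int\frac{(1+|z|)^{2m-2+k_1}}{|Q(z)|}\,|d\mu(z)|<\infty .
\end{equation}
Call a function of $z_1,\dots,z_l$ \emph{tame} if it is a polynomial divided by $\prod_aQ(z_a)$ and is $O(z_a^{2m-2})$ at infinity in each variable. Condition \eqref{conv} says that tame functions are absolutely integrable. The integrand of every $T_I$ is tame.

Finally, the Pfaffian of an antisymmetric matrix $A$ of even size $k$ is determined by $\Pf\emptyset=1$ and
\begin{equation}\label{row}
 \Pf A=\sum_{j=2}^k(-1)^jA_{1j}\Pf A^{(1j)},
\end{equation}
where $A^{(1j)}$ is $A$ without the rows and columns $1$ and $j$.

\section{Review of the chiral Pfaffian formula}\label{sec:review}

Let $W$ be a complex $n\times(n+\nu)$ matrix with density proportional to $\exp[-\alpha\tr V(WW^\dagger)]$, all of whose moments exist. The normalized partition function is
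\begin{equation}\label{Z}
 \Zb^{(n)}_{k_1/k_2}(\kappa)=\mathbb{E}\left[\frac{\prod_{a=1}^{k_2}\det(D-\ii\kappa_{a2})}{\prod_{a=1}^{k_1}\det(D-\ii\kappa_{a1})}\right],\qquad
 D=\begin{bmatrix}0&W\\-W^\dagger&0\end{bmatrix}.
\end{equation}
The variables $\kappa$ are pairwise distinct and the $\kappa_{a1}$ are not real. We keep $\alpha$, $V$ and $\nu$ fixed when the size $n$ changes, and we number the flavors with the fermions first,
\begin{equation}\label{order}
 (x_1,\dots,x_k)=(\kappa_{12},\dots,\kappa_{k_22},\kappa_{11},\dots,\kappa_{k_11}).
\end{equation}

The squared singular values $z_a=\lambda_a^2$ of $W$ have the standard joint distribution, proportional to $\Delta_n^2(z)\prod_ad\mu(z_a)$ with $d\mu=\lambda^{2\nu+1}e^{-\alpha V(\lambda^2)}d\lambda$ on $\lambda>0$. This measure satisfies Eq.~\eqref{conv}, and $\av1_l>0$ for all $l\ge0$. Put $h_l=\av{1}_{l+1}/\av1_l$; these are the usual squared norms of the monic orthogonal polynomials \cite{Sze}. Since $\det(D-\ii x)=(-\ii x)^\nu\prod_a(z_a-x^2)$, the partition function of size $l$ with the flavors of a list $I$ equals
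\begin{equation}\label{dict}
 (-1)^{l|I|}\,\frac{\av{f_I}_l}{\av1_l}\prod_{j\in I}c_j,\qquad c_j=(-\ii x_j)^{\nu\epsilon_j}.
\end{equation}

Let $m=n+\lceil(k_2-k_1)/2\rceil\ge0$ and
\begin{equation}\label{Ber}
 \mathrm{B}_{k_1/k_2}(\kappa)=\frac{\prod_{a<b}(\kappa_{a1}-\kappa_{b1})\prod_{a<b}(\kappa_{a2}-\kappa_{b2})}{\prod_{a,b}(\kappa_{a1}-\kappa_{b2})}=(-1)^{k_1k_2}B_K .
\end{equation}
Define an antisymmetric $k\times k$ matrix $A$ and a row vector $v$ by
\begin{align}
 A_{ij}&=\begin{cases}
 (x_i-x_j)\,\Zb^{(m-1)}_{0/2}(x_i,x_j)/h_{m-1}, & i,j\text{ fermionic},\\[1mm]
 \Zb^{(m)}_{1/1}(x_i,x_j)/(x_i-x_j), & \text{one of each kind},\\[1mm]
 (x_i-x_j)\,h_m\,\Zb^{(m+1)}_{2/0}(x_i,x_j), & i,j\text{ bosonic},
 \end{cases}\label{A}\\
 v_j&=\begin{cases}
 -\Zb^{(m-1)}_{0/1}(x_j)/h_{m-1}, & j\text{ fermionic},\\[1mm]
 \Zb^{(m)}_{1/0}(x_j), & j\text{ bosonic}.
 \end{cases}\label{v}
\end{align}
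In $\Zb_{1/1}$ each argument keeps its bosonic or fermionic role, and entries of size $-1$ are zero. Kieburg's theorem \cite[Eq.~(4.11) and the text after it]{Kie} is
\begin{equation}\label{kie}
 \Zb^{(n)}_{k_1/k_2}(\kappa)=\frac{1}{\mathrm{B}_{k_1/k_2}(\kappa)}\,\frac{\prod_{j=0}^{m-1}h_j}{\prod_{j=0}^{n-1}h_j}\times
 \begin{cases}
 (-1)^{k_1k_2}\Pf A, & k\text{ even},\\[2mm]
 (-1)^{n+m}\Pf\begin{bmatrix}0&v\\-v^T&A\end{bmatrix}, & k\text{ odd}.
 \end{cases}
\end{equation}

Here we have corrected two misprints in the arXiv version of Ref.~\cite{Kie}. First, the product in the numerator runs there up to $2m-1$, which fails already for $k_1=k_2=1$. Second, the fermionic block has there the opposite sign, together with the prefactor $(-1)^{k_2(k_2+1)/2}$. For $k_1=k_2=2$ and $\kappa_{a1}\to\kappa_{a2}$, those signs give the limit $-1$ instead of $1$.

\section{Derivation of the Pfaffian from residues}\label{sec:proof}

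In subsections~\ref{sec:bil} and \ref{sec:pf} the measure $\mu$ and the flavors are as general as in Sec.~\ref{sec:prelim}. We return to the chiral ensembles in subsection~\ref{sec:chiral}.

\subsection{A bilinear relation}\label{sec:bil}

For a list $I$ of odd length put $p_I=m-(e_I-1)/2$ and
\begin{equation}\label{F}
 F_I(u)=B_I\,r_I(u)\,\av{(u^2-z)f_I(z)}_{p_I-1}.
\end{equation}
This is $T$ for the list $I$ with one more fermion, located at $u$, in front. The average is a polynomial in $u$ whose coefficients have tame integrands. Hence $F_I$ is rational, it has at most simple poles at the bosons of $I$, and $F_I(u)=O(u^{2m-1})$ at infinity. Equations \eqref{insert} and \eqref{remove} give
\begin{equation}\label{Frules}
 F_I(x_j)=T_{jI}\quad(j\notin I\text{ fermionic}),\qquad
 \Res_{u=x_i}F_I(u)=\sigma_I(i)\,T_{I\setminus i}\quad(i\in I\text{ bosonic}).
\end{equation}

Now let $I$ and $J$ be disjoint lists of odd length, and suppose that $p=p_I\ge0$. Take $z_1,\dots,z_p$ distinct, non-zero and different from all $x_j^2$, and consider
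\begin{equation}\label{R}
 R(u)=\frac{B_I\,F_J(u)}{r_I(u)}\prod_{a=1}^p\frac{f_I(z_a)}{u^2-z_a}.
\end{equation}
Since $2m-1-e_I-2p=-2$, we have $R(u)=O(u^{-2})$, so \emph{the residues of $R$ add up to zero}. We multiply this relation by $\Delta_p^2(z)/p!$ and integrate it against $\prod_ad\mu(z_a)$. The poles are at most simple and of three kinds.

\begin{enumerate}
\item[(i)] \emph{A fermion $i\in I$.} By Eqs.~\eqref{remove} and \eqref{Frules}, the residue at $x_i$ is
\[
 \sigma_I(i)\,T_{iJ}\,B_{I\setminus i}\prod_{a=1}^pf_{I\setminus i}(z_a).
\]
As $p=m-e_{I\setminus i}/2$, it contributes $\sigma_I(i)\,T_{I\setminus i}T_{iJ}$.

\item[(ii)] \emph{A boson $j\in J$.} By Eqs.~\eqref{insert} and \eqref{Frules}, the residue at $x_j$ is
\[
 \sigma_J(j)\,T_{J\setminus j}\,B_{jI}\prod_{a=1}^pf_{jI}(z_a).
\]
As $p=m-e_{jI}/2$, it contributes $\sigma_J(j)\,T_{J\setminus j}T_{jI}$.

\item[(iii)] \emph{The points $\pm\sqrt{z_a}$.} By symmetry the $p$ pairs contribute equally, so consider $z_p=w=s^2$. We use $f_I(w)/r_I(\pm s)=r_I(\mp s)$ and $\Delta_p^2=\Delta_{p-1}^2\prod_{a<p}(w-z_a)^2$. The sum of the residues at $\pm s$, multiplied by $\Delta_p^2$, is then
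\begin{equation}\label{pair}
 \frac{F_J(s)\,r_I(-s)-F_J(-s)\,r_I(s)}{2s}\;B_I\,\Delta_{p-1}^2\prod_{a<p}(w-z_a)f_I(z_a).
\end{equation}
Integration over $z_1,\dots,z_{p-1}$ with the factor $p/p!$ reproduces the average in Eq.~\eqref{F}. The total contribution is therefore
\[
 \int\frac{F_J(s)F_I(-s)-F_J(-s)F_I(s)}{2s}\,d\mu(w).
\]
The choice of the root $s$ does not matter. For $p=0$ there are no such poles, in agreement with $F_I=0$.
\end{enumerate}

The integration is legitimate because every term is tame. For (i) and (ii) these are the integrands of $T_{I\setminus i}$ and $T_{jI}$. In Eq.~\eqref{pair}, the product $F_J(s)r_I(-s)$ is a polynomial in $s$ divided by $Q(s^2)$, so the fraction is a polynomial in $w$ divided by $Q(w)$. The whole expression is even in $s$ and $O(s^{4m-3})$, hence $O(w^{2m-2})$, and it is $O(z_a^{2m-2})$ for $a<p$. In particular, the relation between the terms extends by continuity to all $z_a$ off the zeros of $Q$.

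Collecting the three contributions, we obtain
\begin{multline}\label{half}
 \sum_{\substack{i\in I\\ \text{fermionic}}}\sigma_I(i)\,T_{I\setminus i}T_{iJ}
 +\sum_{\substack{j\in J\\ \text{bosonic}}}\sigma_J(j)\,T_{J\setminus j}T_{jI}\\
 =\int\frac{F_I(s)F_J(-s)-F_I(-s)F_J(s)}{2s}\,d\mu(w).
\end{multline}
This also holds for $p<0$, where every term vanishes. The right-hand side is antisymmetric in $I$ and $J$. Adding Eq.~\eqref{half} to the same equation with $I$ and $J$ exchanged gives
\begin{equation}\label{bil}
 \sum_{i\in I}\sigma_I(i)\,T_{I\setminus i}T_{iJ}+\sum_{j\in J}\sigma_J(j)\,T_{J\setminus j}T_{jI}=0 .
\end{equation}

\subsection{The Pfaffian}\label{sec:pf}

Let $k\ge2$ be even, and choose $I=(1)$ and $J=(2,\dots,k)$. Since $T_{j1}=-T_{1j}$, Eq.~\eqref{bil} reads
\begin{equation}\label{rec}
 T_\emptyset\,T_K=\sum_{j=2}^k(-1)^j\,T_{1j}\,T_{K\setminus\{1,j\}} .
\end{equation}
This is the row expansion \eqref{row}. Induction on $k$ at fixed $m$, starting from the trivial case $k=2$, proves the main identity
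\begin{equation}\label{even}
 \boxed{\;T_\emptyset^{\,k/2-1}\,T_K=\Pf\,[T_{ij}]_{1\le i,j\le k}\;}\qquad(k\text{ even}),
\end{equation}
where $T_{ii}=0$.

For odd $k$ we follow Ref.~\cite{Kie} and put an additional fermion, located at $u$, in front of $K$. In Eq.~\eqref{even}, $T_K$ is then replaced by $F_K(u)$, and the first row of the matrix consists of $0$ and the $F_j(u)$. By Eqs.~\eqref{T} and \eqref{F}, $u^{1-2m}F_I(u)\to T_I$ as $u\to\infty$. The Pfaffian is linear in the first row, so
\begin{equation}\label{odd}
 T_\emptyset^{\,(k-1)/2}\,T_K=\Pf\begin{bmatrix}0&[T_j]\\-[T_i]&[T_{ij}]\end{bmatrix}\qquad(k\text{ odd}).
\end{equation}

\subsection{Chiral unitary ensembles}\label{sec:chiral}

Take $\mu$ and $m$ as in Sec.~\ref{sec:review}, so that $T_K=B_K\av{f_K}_n$. Equation \eqref{dict} gives
\begin{gather*}
 \frac{c_ic_jT_{ij}}{T_\emptyset}=A_{ij},\qquad \frac{c_jT_j}{T_\emptyset}=(-1)^mv_j,\\
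 \frac{c_1\cdots c_kT_K}{T_\emptyset}=(-1)^{nk+k_1k_2}\,\mathrm{B}_{k_1/k_2}(\kappa)\,\frac{\av1_n}{\av1_m}\,\Zb^{(n)}_{k_1/k_2}(\kappa).
\end{gather*}
Divide Eqs.~\eqref{even} and \eqref{odd} by $T_\emptyset^{\lceil k/2\rceil}$, and multiply the row and the column of each flavor $j$ by $c_j$. Since $\av1_l=h_0\cdots h_{l-1}$, and since $k_1k_2$ is even for odd $k$, the result is Eq.~\eqref{kie}. This completes the proof.

\section{Further ensembles with Dyson index $\beta=2$}\label{sec:more}

The general form of the theorem \cite[Sec.~6]{Kie} concerns
\begin{equation}\label{Zt}
 \Zt^{(n)}_{k_1/k_2}(\kappa)=\int\Delta_n^2(z)\prod_{a=1}^n\frac{\prod_{j=1}^{k_2}(z_a-\kappa_{j2})}{\prod_{j=1}^{k_1}(z_a-\kappa_{j1})}\,d\mu(z_a)
\end{equation}
for a measure $\mu$ on $\mathbb{C}$. This includes Hermitian ensembles with a general potential. It also includes the circular unitary ensemble, where $d\mu=z^{1-n}d\theta$ on $z=e^{\ii\theta}$ up to a constant.

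No new argument is needed. Let $x_1,\dots,x_k$ be any square roots of the pairwise distinct variables $\kappa$, in the order \eqref{order}. Let $m=n+\lceil(k_2-k_1)/2\rceil\ge0$, and assume the convergence condition \eqref{conv}. Then $\Zt^{(n)}_{k_1/k_2}=(-1)^{nk}\,n!\,\av{f_K}_n$, and likewise for other sizes and lists. If $N_m=\Zt^{(m)}_{0/0}$ is non-zero, Eqs.~\eqref{even} and \eqref{odd} become
\begin{equation}\label{general}
 \Zt^{(n)}_{k_1/k_2}(\kappa)=\frac{n!\,N_m}{m!\,\mathrm{B}_{k_1/k_2}(\sqrt\kappa)}\times
 \begin{cases}
 (-1)^{k_1k_2}\Pf\widetilde A, & k\text{ even},\\[2mm]
 (-1)^{n+m}\Pf\begin{bmatrix}0&\widetilde v\\-\widetilde v^T&\widetilde A\end{bmatrix}, & k\text{ odd},
 \end{cases}
\end{equation}
with
\begin{align}
 N_m\widetilde A_{ij}&=\begin{cases}
 m\,(x_i-x_j)\,\Zt^{(m-1)}_{0/2}(x_i^2,x_j^2), & i,j\text{ fermionic},\\[1mm]
 \Zt^{(m)}_{1/1}(x_i^2,x_j^2)/(x_i-x_j), & \text{one of each kind},\\[1mm]
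 (x_i-x_j)\,\Zt^{(m+1)}_{2/0}(x_i^2,x_j^2)/(m+1), & i,j\text{ bosonic},
 \end{cases}\\
 N_m\widetilde v_j&=\begin{cases}
 -m\,\Zt^{(m-1)}_{0/1}(x_j^2), & j\text{ fermionic},\\[1mm]
 \Zt^{(m)}_{1/0}(x_j^2), & j\text{ bosonic}.
 \end{cases}
\end{align}
These are Eqs.~(6.3) and (6.4) of Ref.~\cite{Kie}, with the constants of proportionality made explicit and the sign of the fermionic block corrected as above. If $N_m=0$, the normalized entries are undefined, but Eqs.~\eqref{even} and \eqref{odd} still hold.

\section{Remarks and conclusions}\label{sec:conc}

We have proved Kieburg's Pfaffian factorization by summing the residues of the single function \eqref{R}. A pole at a flavor moves that flavor from one list to the other. The poles at the eigenvalues produce an antisymmetric pairing, which cancels when the two lists are exchanged. The entries of the Pfaffian are two-flavor averages from the start, so no kernel has to be computed or identified, and no matrix whose size grows with $n$ appears.

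Several ingredients have known counterparts. The passage to $\pm\sqrt{z}$ is used in Refs.~\cite{Ros,Kie}, and for chiral ensembles the right-hand side of Eq.~\eqref{half} is the skew product of Ref.~\cite[Sec.~5]{Kie}. The symmetrization in step (iii) is the one behind Heine's formula for orthogonal polynomials and its analog for their Cauchy transforms \cite{Sze,BDS}. Equation \eqref{bil} has the shape of the exchange identity for Pfaffians \cite{DW,Knu}, and for fermions alone it corresponds to the Fay identity of Ref.~\cite{ASvM}. Our contribution is the direct derivation of this relation from the eigenvalue integral, which replaces the determinantal and $\tau$-function theory of the earlier proofs.

The argument uses the square of the Vandermonde determinant and not its squared modulus. As in Ref.~\cite{Kie}, the complex Ginibre ensemble is therefore not covered.

\begin{thebibliography}{99}
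\bibitem{Mehta} M.~L. Mehta, \emph{Random Matrices}, 3rd edition, Elsevier, Amsterdam (2004).
\bibitem{KS} J.~P. Keating and N.~C. Snaith, Random matrix theory and $\zeta(1/2+it)$, \emph{Commun. Math. Phys.} \textbf{214} (2000) 57.
\bibitem{SV} E.~V. Shuryak and J.~J.~M. Verbaarschot, Random matrix theory and spectral sum rules for the Dirac operator in QCD, \emph{Nucl. Phys. A} \textbf{560} (1993) 306.
\bibitem{SF} E.~Strahov and Y.~V. Fyodorov, Universal results for correlations of characteristic polynomials: Riemann--Hilbert approach, \emph{Commun. Math. Phys.} \textbf{241} (2003) 343.
\bibitem{BDS} J.~Baik, P.~Deift and E.~Strahov, Products and ratios of characteristic polynomials of random Hermitian matrices, \emph{J. Math. Phys.} \textbf{44} (2003) 3657, arXiv:math-ph/0304016.
\bibitem{BS} A.~Borodin and E.~Strahov, Averages of characteristic polynomials in random matrix theory, \emph{Commun. Pure Appl. Math.} \textbf{59} (2006) 161, arXiv:math-ph/0407065.
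\bibitem{KG2} M.~Kieburg and T.~Guhr, A new approach to derive Pfaffian structures for random matrix ensembles, \emph{J. Phys. A} \textbf{43} (2010) 135204, arXiv:0912.0658.
\bibitem{DSV} P.~H. Damgaard, K.~Splittorff and J.~J.~M. Verbaarschot, Microscopic spectrum of the Wilson Dirac operator, \emph{Phys. Rev. Lett.} \textbf{105} (2010) 162002.
\bibitem{Kie} M.~Kieburg, Surprising Pfaffian factorizations in random matrix theory with Dyson index $\beta=2$, \emph{J. Phys. A} \textbf{45} (2012) 095205, arXiv:1109.5109.
\bibitem{KG1} M.~Kieburg and T.~Guhr, Derivation of determinantal structures for random matrix ensembles in a new way, \emph{J. Phys. A} \textbf{43} (2010) 075201, arXiv:0912.0654.
\bibitem{BF} E.~L. Basor and P.~J. Forrester, Formulas for the evaluation of Toeplitz determinants with rational generating functions, \emph{Math. Nachr.} \textbf{170} (1994) 5.
\bibitem{dB} N.~G. de Bruijn, On some multiple integrals involving determinants, \emph{J. Indian Math. Soc.} \textbf{19} (1955) 133.
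\bibitem{Ros} H.~Rosengren, Multivariable Christoffel--Darboux kernels and characteristic polynomials of random Hermitian matrices, \emph{SIGMA} \textbf{2} (2006) 085, arXiv:math/0606391.
\bibitem{Oka} S.~Okada, Applications of minor summation formulas to rectangular-shaped representations of classical groups, \emph{J. Algebra} \textbf{205} (1998) 337.
\bibitem{ASvM} M.~Adler, T.~Shiota and P.~van Moerbeke, Pfaff $\tau$-functions, \emph{Math. Ann.} \textbf{322} (2002) 423, arXiv:solv-int/9909010.
\bibitem{Sze} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, American Mathematical Society, New York (1939), Chapter~II.
\bibitem{DW} A.~W.~M. Dress and W.~Wenzel, A simple proof of an identity concerning Pfaffians of skew symmetric matrices, \emph{Adv. Math.} \textbf{112} (1995) 120.
\bibitem{Knu} D.~E. Knuth, Overlapping Pfaffians, \emph{Electron. J. Combin.} \textbf{3}(2) (1996) R5.
\end{thebibliography}

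\end{document}
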